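\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\textnormal{Pic}}
\newcommand{\chit}{\chi_{\textnormal{top}}}

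\begin{document}

\title{Hyperbolicity properties of Severi varieties of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $(S,L)$ be a very general polarized complex K3 surface of genus $d \ge 3$. Thus $\Pic(S) = \ZZ\cdot[L]$ and $(L^2) = 2d-2$, and every curve in $|L| = \PP^d$ is reduced and irreducible. The \textit{Severi variety}
\[ V_g \ \subseteq \ |L| \]
is the closure of the locus of nodal curves of geometric genus $g$. It has pure dimension $g$, and by a theorem of Xi Chen \cite{Chen2} it contains all the curves of geometric genus $g$ in $|L|$.

Ein and Lazarsfeld \cite{EL} showed that the least geometric genus of a pencil on $S$ grows like $\sqrt d$. In particular $V_g$ contains no lines when $g$ is small compared to $\sqrt d$. They asked \cite[Remark 2.4]{EL} what happens for rational curves of arbitrary degree, and whether Severi varieties of small genus are in some sense hyperbolic.

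Our main result is that they are algebraically hyperbolic away from a proper closed subset.

\begin{theoremalpha} \label{ThmA}
There are absolute constants $c, C > 0$ for which the following holds whenever $2 \le g \le c\cdot d^{1/4}$.
\begin{itemize}
\item[$(i)$.] If $g \ge 4$, then there is a proper Zariski-closed subset $Z \subsetneq V_g$ such that
\[ 2p_g(T) - 2 \ \ge \ \frac{10}{g}\cdot \deg(T) \]
for every irreducible curve $T \subseteq V_g$ not contained in $Z$.
\item[$(ii)$.] If $g = 2$ or $3$, then the same is true on each irreducible component of $V_g$, with the possible exception of components whose degrees sum to at most $C\cdot d^{-1/2}\cdot \deg(V_g)$.
\end{itemize}
\end{theoremalpha}

\noi Here $p_g$ is the geometric genus, and degrees are computed in $|L|$. So $Z$ contains all the rational and elliptic curves, of every degree, and when $g=2$ the surfaces in question carry only finitely many such curves. The two cases differ only because $V_g$ is known to be irreducible for $g \ge 4$, by work of Bruno and Lelli-Chiesa \cite{BLC}. If $V_2$ and $V_3$ are also irreducible, as expected, then there are no exceptions in (ii). We do not decide whether $Z$ actually contains any rational curves.

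The proof depends on our second result, which concerns all curves on $S$, in every multiple of the polarization.

\begin{theoremalpha} \label{ThmB}
Let $\psi : \Gamma \lra S$ be a non-constant morphism from a smooth irreducible projective curve of genus $h$, and write $\psi_*[\Gamma] = b\cdot[L]$. Then $d\psi$ has at most
\[ 2h - 2 + 2b \]
zeroes, counted with multiplicity.
\end{theoremalpha}

\noi Equality holds whenever $\psi$ is a $b$-sheeted covering of a rational curve in $|L|$. The bound is the one that Riemann--Hurwitz would give if there were a morphism $S \lra \PP^1$ having degree $b$ on $\Gamma$. No such morphism exists, but one appears upon specializing $S$ to an elliptic surface. The difficulty is that $\Gamma$ then acquires components in the nodal fibres, along which the cotangent bundle is not nef. We overcome it by showing that near these fibres the differential of the fibration deforms to all orders, up to a unit, although the fibration itself does not deform even to first order.

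The closest earlier result on the question of Ein and Lazarsfeld is due to N.~Chen, Greer and Yang \cite{CGY}. They prove that the genera of the components of the curve $V_1$ add up to a quantity that grows at least exponentially in $\sqrt d$. The case $h=0$, $b=1$ of Theorem \ref{ThmB} is contained in X.~Chen's theorem \cite{Chen1} that the rational curves in $|L|$ are nodal. The specialization we use, and the device of unwinding a nodal fibre into a chain, come from Bryan--Leung \cite{BL} and from \cite{Chen1}, which also exploits the first-order obstruction to deforming a fibre. A relation between $c_2(S)$ and the cusps in a family of elliptic curves on $S$ was studied by Lin \cite{Lin}.

Theorem \ref{ThmB} is proved in \S 1. In \S 2 we turn it into a lower bound on the Euler number of any surface dominating $S$. This bounds from below the genus of every curve $T \subseteq |L|$ in terms of its degree and an error term $\beta(T)$. In \S 3 we show that $\beta$ is computed by a nef divisor class, which the Bryan--Leung formula forces to be much smaller than the hyperplane class, and we deduce Theorem \ref{ThmA}. An appendix contains the required estimate on coefficients of power series.

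\section{Ramification of curves on a very general K3 surface}

We start by fixing the degeneration. Let $\pi : S_0 \lra \PP^1$ be an elliptic K3 surface with a section $\Sigma$ and fibre class $E$, and put $L_0 = \Sigma + dE$. The pairs $(S_0,L_0)$ sweep out an irreducible divisor in the moduli space of polarized K3 surfaces of genus $d$, and we take $S_0$ to be generic over $\overline{\QQ}$ in this divisor. Then $\Pic(S_0) = \ZZ\Sigma \oplus \ZZ E$, the singular fibres of $\pi$ are $24$ nodal cubics $N_1,\dots,N_{24}$, and every member of $|L_0|$ consists of $\Sigma$ and $d$ fibres.

Choose a class in $H^1(S_0,T_{S_0})$ that annihilates $c_1(L_0)$ but not $c_1(E)$. Since deformations of $(S_0,L_0)$ are unobstructed, it is tangent to a smooth polarized family
\[ \cS \lra \textnormal{Spec}\, R \ \ , \ \ R = \CC[[\eps]]. \]
By construction $\OO_{S_0}(E)$ does not extend modulo $\eps^2$, and the geometric generic fibre has Picard number one. The $\overline\QQ$-closure of the moduli point of this fibre strictly contains a divisor, so that point is generic over $\overline \QQ$. After identifying $\CC$ abstractly with an algebraic closure of $\CC((\eps))$, we may therefore view the very general surface $S$ as the geometric generic fibre of $\cS$.

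\begin{lemma} \label{FormLemma}
Let $N \subseteq S_0$ be a nodal fibre, let $z$ be a local coordinate on $\PP^1$ centered at $\pi(N)$, and let $\widehat{\cS}$ be the formal completion of $\cS$ along $N$. Then there is a relative one-form
\[ \alpha \ \in \ H^0\big(\widehat\cS, \Omega^1_{\cS/R}\big) \]
whose reduction modulo $\eps$ is $u(z)\,dz$ for a unit $u \in \CC[[z]]$.
\end{lemma}

\begin{proof}
The curve $N$ has an \'etale covering $\widetilde N \lra N$ with group $\ZZ$, where $\widetilde N$ is an infinite chain of projective lines. It extends uniquely to an \'etale $\ZZ$-covering of formal schemes $\cU \lra \widehat\cS$. Let $\gamma$ generate the covering group, and put $A = H^0(\cU,\OO_\cU)$.

One has $H^0(\OO_{\widetilde N}) = \CC$ and $H^1(\OO_{\widetilde N}) = 0$. The conormal bundle of $N$ in $\cS$ is an extension of $\OO_N\cdot z$ by $\OO_N\cdot \eps$. Hence it becomes trivial on $\widetilde N$, and its symmetric powers have no $H^1$ there. It follows that functions lift from each infinitesimal neighborhood of $\widetilde N$ to the next, and that
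\[ A \ = \ \CC[[w,\eps]], \]
where $w$ can be chosen to reduce to $z$ modulo $\eps$. Since $\gamma$ fixes $z$, we have
\[ \gamma^* w \ = \ w + \eps\cdot a \ \ \text{ for some } a \in A. \]

We claim that $a$ is a unit. Otherwise $a \in (w,\eps)$, and then $\gamma^*w$ and $w$ generate the same ideal modulo $\eps^2$. The equation $w=0$ would thus descend to a Cartier divisor on $\cS \otimes R/(\eps^2)$ extending $N$. This is impossible, because $\OO_{S_0}(E)$ does not extend.

Now $\gamma^*$ is an $R$-algebra automorphism of $A$ with $(\gamma^*-1)^nA \subseteq \eps^nA$. So its logarithm converges, and
\[ \log \gamma^* \ = \ \eps\cdot v \ \ , \ \ v = a' \cdot \frac{\partial}{\partial w}, \]
where $a' \equiv a \pmod \eps$ is again a unit. Put $\alpha = dw/a'$. This is the only element of $A\cdot dw$ with $\alpha(v) = 1$. As $\gamma^*$ commutes with $v$, it must fix $\alpha$. Therefore $\alpha$ descends to $\widehat\cS$, and it has the stated reduction.
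\end{proof}

From now on we allow ourselves to replace $R$ by a finite extension, pulling back $\cS$ and the forms $\alpha$.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $\Delta \subseteq \Gamma$ be the divisor of zeroes of $d\psi$. The assertion is that
\[ \deg \, \omega_\Gamma(-\Delta) \ \ge \ -2b. \]
By semistable reduction, $\psi$ extends to a morphism $\psi : \cG \lra \cS$, where $\cG$ is a regular model of $\Gamma$ over $R$ whose special fibre $\sum \Gamma_i$ is a reduced divisor with simple normal crossings. Say that $\Gamma_i$ is \textit{horizontal} if $\pi\circ\psi$ is non-constant on it, and in that case let $b_i$ be the degree of this map. Then
\begin{equation} \label{SumEqn} \sum b_i \ = \ \big(bL_0 \cdot E\big) \ = \ b. \end{equation}
In particular, there is at least one horizontal component.

Write $D = \psi^{-1}(N_1 \cup \dots \cup N_{24})$. The forms of Lemma \ref{FormLemma} pull back to a section $\psi^*\alpha$ of $\omega_{\cG/R}$ on the formal completion of $\cG$ along $D$. Since the special fibre is connected, each connected component of $D$ meets a horizontal curve $\Gamma_i$. On the germ of $\Gamma_i$ at such a point, $\psi^*\alpha$ restricts to a unit times $d(z \circ \pi \circ \psi)$, which is non-zero. Since the completion is regular, it follows that $\psi^*\alpha$ vanishes to finite order along every curve contained in $D$.

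Define integers $n_i \ge 0$ as follows. If $\Gamma_i \subseteq D$, let $n_i$ be the order of vanishing of $\psi^*\alpha$ along $\Gamma_i$. Otherwise, let $n_i$ be the order of vanishing along $\Gamma_i$ of
\[ d\psi : \psi^*\Omega^1_{\cS/R} \lra \omega_{\cG/R}. \]
Note that $n_i = 0$ when $\Gamma_i$ is horizontal. Now consider the line bundle
\[ \cM \ = \ \omega_{\cG/R}\Big( -\overline{\Delta} - \sum n_i\Gamma_i \Big), \]
where $\overline\Delta$ is the closure of $\Delta$. Away from $D$, the homomorphism $d\psi$ factors through $\cM$. Moreover $\psi^*\alpha$ is a regular section of $\cM$ along $D$, because any $\Gamma_i$ that meets $D$ is either contained in $D$ or horizontal. We bound the degree of $\cM$ on each component.

\begin{itemize}
\item If $\Gamma_i \subseteq D$, then $\psi^*\alpha$ restricts to a non-zero section of $\cM|_{\Gamma_i}$. So $(\cM\cdot\Gamma_i) \ge 0$.
\item Suppose $\Gamma_i$ maps into a smooth fibre of $\pi$. The restriction of $\Omega^1_{S_0}$ to this fibre is an extension of trivial line bundles, and its pull-back maps non-trivially to $\cM|_{\Gamma_i}$. So again $(\cM\cdot\Gamma_i) \ge 0$.
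\item If $\Gamma_i$ is horizontal, then on $\Gamma_i - D$ we have a non-zero homomorphism
\[ (\pi\circ\psi)^*\Omega^1_{\PP^1} \lra \psi^*\Omega^1_{S_0} \lra \cM|_{\Gamma_i}. \]
It is regular at the points of $D$ as well, since there it takes $dz$ to a unit times $\psi^*\alpha$. Hence $(\cM\cdot\Gamma_i) \ge -2b_i$.
\end{itemize}
The degree of $\omega_\Gamma(-\Delta)$ is $\sum (\cM\cdot\Gamma_i)$, so the Theorem follows from \eqref{SumEqn}.
\end{proof}

\section{One-parameter families of curves}

Applied to a branch curve, Theorem \ref{ThmB} shows that a covering of $S$ cannot have much smaller Euler number than an unramified covering of the same degree would have.

\begin{proposition} \label{EulerProp}
Let $\phi : Y \lra S$ be a surjective morphism of degree $e$ from a smooth projective surface, and write $\phi_*K_Y = b\cdot[L]$. Then
\[ \chit(Y) \ \ge \ 24e - 2b. \]
\end{proposition}

\begin{proof}
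A generically finite map of surfaces is semismall, so $R\phi_*\CC_Y[2]$ is a perverse sheaf. Its characteristic cycle is therefore effective (see \cite[\S\S 4.3, 5.2]{Dimca}). In other words, the function $x \mapsto \chit(\phi^{-1}(x))$ is a combination with non-negative coefficients of the signed Euler obstructions $(-1)^{\dim W}\textnormal{Eu}_W$ of subvarieties $W \subseteq S$. The Euler obstruction of a curve is its multiplicity, so
\begin{equation} \label{CCEqn}
\chit\big(\phi^{-1}(x)\big) \ = \ e \, - \, \sum m_i\cdot \textnormal{mult}_x(B_i) \, + \, n_x .
\end{equation}
Here the $B_i \subseteq S$ are irreducible curves, $m_i \ge 0$, and the integers $n_x \ge 0$ vanish for all but finitely many $x$. Evaluating at general points of curves, one sees that $\sum m_iB_i$ is the push-forward of the ramification divisor of $\phi$. Thus if $B_i \in |b_iL|$, then $\sum m_ib_i = b$.

Let $\psi_i : \Gamma_i \lra S$ be the normalization of $B_i$. Then
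\[ \textnormal{mult}_x(B_i) \ = \sum_{\psi_i(p) = x}\big(1 + \textnormal{ord}_p(d\psi_i)\big). \]
So the integral of this function against Euler characteristic is $\chit(\Gamma_i)$ plus the number of zeroes of $d\psi_i$. By Theorem \ref{ThmB} this is at most $2b_i$. The Proposition follows by integrating \eqref{CCEqn} over $S$.
\end{proof}

Consider now a non-constant morphism $T \lra |L|$ from a smooth irreducible projective curve, and denote by $\deg(T)$ the degree of the pull-back of a hyperplane. Let $X \subseteq T\times S$ be the corresponding family of curves, and let $Y$ be a desingularization of $X$. The projection $\phi : Y \lra S$ has degree $\deg(T)$. We define an integer $\beta(T)$, independent of the choice of $Y$, by
\[ \phi_* K_{Y/T} \ = \ \beta(T)\cdot[L]. \]

Since all the fibres of $X \lra T$ are reduced, $K_{Y/T}$ differs from the pull-back of $\omega_{X/T}$ only by curves contracted by $\phi$ and by the closure of the conductor of the generic fibre. Both $\omega_{X/T}$ and this conductor are compatible with base change. Therefore
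\begin{equation} \label{BaseChange}
\beta(T') \ = \ n\cdot\beta(T) \ \ \text{ if } T' \lra T \text{ has degree } n.
\end{equation}
For a reduced curve $T \subseteq |L|$, we define $\beta(T)$ by summing over the components of its normalization.

\begin{theorem} \label{FamilyThm}
Let $T \lra |L|$ be as above, with $T$ smooth and irreducible of genus $h$. If the general curve in the family has geometric genus $g \ge 2$, then
\[ g\cdot(2h-2) \ \ge \ 12\deg(T) \, - \, (4g+3)\cdot\beta(T). \]
\end{theorem}

\begin{proof}
Write $e = \deg(T)$ and $\beta = \beta(T)$. Let $f : Y_1 \lra T$ be the relatively minimal model of the family. We construct $Y$ from $Y_1$ by successively blowing up the base-points of the linear series that defines the rational map $Y_1 \dashrightarrow S \subseteq \PP^d$. Suppose that this takes $\rho$ steps. Denote by $\widetilde E_1,\dots,\widetilde E_\rho$ the total transforms of the exceptional curves, and by $K$ the pull-back to $Y$ of $K_{Y_1/T}$, so that $K_{Y/T} = K + \sum \widetilde E_j$. Each number $(\phi^*L\cdot\widetilde E_j)$ is positive, and it is divisible by $(L^2)$ because $\Pic(S) = \ZZ\cdot[L]$. So if $\phi_*K = \beta_1\cdot[L]$, then
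\begin{equation} \label{BlowupEqn} \beta \ \ge \ \beta_1 + \rho. \end{equation}

Let $F \subseteq Y$ be a fibre, and put $t = (2g-2)/(L^2)$. The class $K - t\cdot\phi^*L$ is orthogonal to $F$, so by the Hodge index theorem its square is non-positive. Hence
\[ (K^2) \ \le \ 2t\cdot\big(K\cdot\phi^*L\big) \ = \ (4g-4)\cdot\beta_1. \]
On the other hand, set $\lambda = \deg f_*\omega_{Y_1/T}$. The slope inequality \cite{Xiao} states that $(K^2) \ge \frac{4g-4}{g}\cdot\lambda$. Together with Noether's formula, this gives
\begin{align*}
\chit(Y_1) - (2g-2)(2h-2) \ &= \ 12\lambda - (K^2) \\ &\le \ \frac{2g+1}{g-1}\cdot(K^2) \ \le \ (8g+4)\cdot\beta_1 .
\end{align*}
Since $\chit(Y) = \chit(Y_1) + \rho$, we find from \eqref{BlowupEqn} that
\[ \chit(Y) \ \le \ (2g-2)(2h-2) + (8g+4)\cdot\beta. \]
Finally $\phi_*F = [L]$, and so $\phi_*K_Y = (\beta + 2h-2)\cdot[L]$. Proposition \ref{EulerProp} now yields
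\[ 24e \ \le \ 2g\cdot(2h-2) + (8g+6)\cdot\beta, \]
as required.
\end{proof}

\section{Curves on Severi varieties}

It remains to show that $\beta(T)$ is much smaller than $\deg(T)$ for most curves $T \subseteq V_g$. Fix $g \ge 2$ and an irreducible component $V$ of $V_g$. Since the stack of stable maps is proper, we can find a smooth projective variety $W$, a generically finite surjection $W \lra V$, and a family of stable maps of genus $g$
\[ p : \cC \lra W \ \ , \ \ \phi : \cC \lra S, \]
whose general member is the normalization of the corresponding curve of $V$. Let $H$ be the pull-back to $W$ of the hyperplane class, and consider the $\QQ$-divisor class
\[ B \ = \ \frac{1}{(L^2)}\cdot p_*\big( c_1(\omega_{\cC/W})\cdot\phi^*L \big). \]
If $T \lra W$ is a curve that is not contracted in $V$, and along which the general stable map has smooth source, then by definition $(B\cdot T) = \beta(T)$.

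\begin{lemma} \label{NefLemma}
The class $B$ is nef.
\end{lemma}

\begin{proof}
Pull the family back to a smooth curve $T \lra W$. After a finite base change, and after normalizing along the nodes of the generic fibre, it becomes a disjoint union of families $X \lra T$ of nodal curves with smooth connected general fibre. The class $\omega = \omega_{\cC/W}$ restricts on $X$ to $K_{X/T}$ plus a sum of sections. We check that $(\omega\cdot\phi^*L)_X \ge 0$ for each $X$.

If $\phi$ contracts the fibres of $X$, then $\phi^*L$ is a non-negative multiple of a fibre, while $\omega$ has positive degree on the fibres by stability. In the remaining cases it suffices to show that $(K_{X/T}\cdot\phi^*L) \ge 0$. If the fibres have positive genus this holds because $K_{X/T}$ is the sum of a nef and an effective class. If they are rational, then their image in $S$ is a fixed curve, since $S$ is not uniruled. In this case $\phi$ is the composition of a birational morphism $X \lra T\times\PP^1$, the second projection, and a map $\PP^1 \lra S$. Hence $\phi_*K_{X/T} = 0$.
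\end{proof}

Next we compute the degree of $B$. For $x \in S$, let $H_x \subseteq |L|$ be the hyperplane of curves through $x$. Choose general points $x_1,\dots,x_{g-1} \in S$, and put
\[ \Lambda \ = \ V_g \cap H_{x_1}\cap\dots\cap H_{x_{g-1}}. \]
No point of $|L|$ lies on all the $H_x$, so $\Lambda$ is a curve, and we may assume that none of its components lies in a given nowhere dense closed subset of $V_g$. It is reduced, being the general fibre over $S^{g-1}$ of a reduced incidence variety. In the same way, one more general point $x_g$ cuts out $\deg(V_g)$ distinct nodal curves. If $\Lambda_V$ denotes the part of $\Lambda$ lying on $V$, then by \eqref{BaseChange}:
\begin{equation} \label{RatioEqn}
\frac{(H^{g-1}\cdot B)}{(H^g)} \ = \ \frac{\beta(\Lambda_V)}{\deg(V)}.
\end{equation}

We return to the degeneration of \S 1. Take $x_1,\dots,x_g$ to specialize to general points of $S_0$, lying on smooth fibres $E_1,\dots,E_g$. Each curve of $V_g$ through these points specializes to a divisor
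\[ \Sigma \, + \, \sum_{i=1}^g k_iE_i \, + \, \sum_{j=1}^{24} a_jN_j \ \ , \ \ \ k_i \ge 1 \ , \ \ \sum k_i + \sum a_j = d. \]
According to Bryan and Leung, the number of curves with a given limit is
\begin{equation} \label{BLEqn}
\prod_{i=1}^g k_i\,\sigma(k_i)\cdot\prod_{j=1}^{24} \textnormal{par}(a_j),
\end{equation}
where $\sigma(k)$ is the sum of the divisors of $k$ and $\textnormal{par}(a)$ is the number of partitions of $a$.\footnote{The stable maps to $S_0$ through the given points with a given image form an open and closed part of the moduli space, and \eqref{BLEqn} is its virtual count \cite[\S\S 4--5]{BL}. The reduced virtual class is compatible with specialization (see \cite{MPT}), and on $S$ each of the nodal curves counts once.} So if we introduce the series
\[ A = \sum_{k \ge 1}k\sigma(k)\,q^k \ \ , \ \ G = \sum_{k\ge1}\sigma(k)\,q^k \ \ , \ \ P = \prod_{n\ge1}(1-q^n)^{-24}, \]
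and write $[q^d]$ for the coefficient of $q^d$, then $\deg(V_g) = [q^d]\, A^gP$.

\begin{proposition} \label{CountProp}
One has $\ \beta(\Lambda) = 2\cdot[q^d]\,A^{g-1}GP$.
\end{proposition}

\begin{proof}
In view of \eqref{BLEqn}, it is enough to prove that
\[ \beta(T) \ = \ 2\cdot\sum_{C \in T\cap H_{x_g}} \frac{1}{k_g(C)} \tag{*} \]
for each component $T$ of $\Lambda$, where $k_g(C)$ is the coefficient of $E_g$ in the limit of $C$. If points are counted with multiplicity, both sides are multiplicative under finite coverings of $T$. So we may suppose that $T$ has a regular semistable model $\cT$ over $R$ carrying a family of stable maps $\phi : \cC \lra \cS$. Let $\sum T_i$ be the special fibre of $\cT$, and put $\omega = \omega_{\cC/\cT}$. The class $\phi_*c_1(\omega) = \beta(T)\cdot[L]$ on $S$ specializes to $\beta(T)\cdot[L_0]$, and $(L_0\cdot E) = 1$. Therefore
\begin{equation} \label{SpecEqn}
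\beta(T) \ = \ \sum_i \big(\omega\cdot\phi^*E\big)_{\cC|T_i}.
\end{equation}

Consider the stable map over the geometric generic point of $T_i$. One component of its source maps isomorphically to $\Sigma$. The other components make up disjoint connected curves, which we call tails. A tail maps into a single fibre of $\pi$, and hence it is attached to $\Sigma$ at a single point. In particular the arithmetic genera $g_\nu$ of the tails add up to $g$.

After a finite base change, the position of each tail is given by a morphism $z_\nu : T_i \lra \PP^1$. As in the proof of Lemma \ref{NefLemma}, the relative canonical class of the component over $\Sigma$ contributes nothing to $(\omega\cdot\phi^*E)$, while the section along which the $\nu^{\text{th}}$ tail is attached contributes $\deg(z_\nu)$. On the tail itself $\phi^*E$ consists of $\deg(z_\nu)$ fibres, on each of which $\omega$ has degree $2g_\nu - 1$. Thus
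\begin{equation} \label{TailEqn}
\big(\omega\cdot\phi^*E\big)_{\cC|T_i} \ = \ \sum_\nu \, 2g_\nu\cdot\deg(z_\nu).
\end{equation}

There are tails of positive genus covering the fixed fibres $E_1,\dots,E_{g-1}$. A moving tail also has positive genus, since it either covers a smooth fibre or else is contracted and stable. So at most one tail moves, and it has genus one. This tail cannot be contracted. For otherwise the family of divisors in $\cS$ parametrized by $\cT$ would be smooth over $\cT$ at its image. Over the local ring of $\cT$ along $T_i$, the tail would then be a fibre of a birational morphism from a normal surface to a regular one, and such a fibre has arithmetic genus zero.

When there is a moving tail over $T_i$, let $z_i : T_i \lra \PP^1$ be its position and let $\ell_i \ge 1$ be its degree over the fibre. By \eqref{SpecEqn} and \eqref{TailEqn},
\[ \beta(T) \ = \ 2\cdot\sum\deg(z_i). \]
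Now choose $x_g$ so that $E_g$ is general with respect to $\cT$. Then the pull-back of $H_{x_g}$ misses the components with no moving tail, and on the others it restricts to $\ell_i$ times a fibre of $z_i$. So exactly $\ell_i\cdot\deg(z_i)$ points $C$ of $T\cap H_{x_g}$ specialize to $T_i$, and they all have $k_g(C) = \ell_i$. This proves (*).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Call a component $V$ of $V_g$ \textit{good} if
\[ g(4g+3)\cdot\beta(\Lambda_V) \ < \ 2\deg(V). \]
We first show that the asserted inequality holds on such a component. Recall Siu's criterion \cite[Theorem 2.2.15]{PAG}: if $D_1$ and $D_2$ are nef classes on a projective variety of dimension $g$, and if $(D_1^g) > g\cdot(D_1^{g-1}\cdot D_2)$, then $D_1 - D_2$ is big. By Lemma \ref{NefLemma} and \eqref{RatioEqn}, it follows that
\[ 2H - (4g+3)B \]
is big. It is therefore numerically equivalent to an effective $\QQ$-divisor $D$ on $W$. Let $Z \subsetneq V$ be the union of the image of $D$ and the image of the locus of stable maps with singular source.

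If $T \subseteq V$ is an irreducible curve not contained in $Z$, choose a curve $T' \subseteq W$ mapping onto it. Then $(D\cdot T') \ge 0$, and so by \eqref{BaseChange}
\[ (4g+3)\cdot\beta(T) \ \le \ 2\deg(T). \]
Theorem \ref{FamilyThm} now gives $g\cdot(2p_g(T)-2) \ge 10\deg(T)$, as required.

It remains to count the good components. By Proposition \ref{CountProp} and Lemma \ref{SeriesLemma} below, there is an absolute constant $C_0$ such that
\[ \beta(\Lambda) \ \le \ C_0\cdot d^{-1/2}\cdot\deg(V_g) \]
for $g \le d^{1/4}$. All the $\beta(\Lambda_V)$ are non-negative by Lemma \ref{NefLemma}. So the degrees of the components that are not good sum to at most
\[ \frac{g(4g+3)}{2}\cdot C_0\cdot d^{-1/2}\cdot\deg(V_g). \]
This proves (ii). If $c$ is small enough then this quantity is less than $\deg(V_g)$, and hence some component is good. For $g \ge 4$ there is only one component \cite[Theorem 1.2]{BLC}, and (i) follows.
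\end{proof}

\begin{remark} (\textbf{Abelian varieties}).
By an argument of Demailly \cite{Demailly}, the set $Z$ also contains the image of every non-constant rational map from an abelian variety to a good component $V$. Indeed, fix a smooth complete intersection curve in the abelian variety, and apply to it multiplication by $n$ followed by a general translation. The resulting maps to $V$ have fixed source and degree growing like $n^2$, so their images must lie in $Z$ for large $n$. Thus the special set of $V$, in the sense of Lang, is not Zariski-dense.
\end{remark}

\begin{remark} (\textbf{The exceptional set}).
Theorem \ref{FamilyThm} applies equally to curves inside $Z$. It shows that a rational or elliptic curve $T \subseteq |L|$ whose general member has genus $g \ge 2$ must satisfy
\[ \frac{\beta(T)}{\deg(T)} \ \ge \ \frac{12}{4g+3}, \]
whereas for $\Lambda$ this ratio is $O(d^{-1/2})$. The ratio equals $2$ for a line, and lines do occur when $g$ is of order $\sqrt d$ \cite{EL}. Is the class $2H - (4g+3)B$ nef, rather than merely big, when $g$ is fixed and $d$ is large? If so, one could take $Z$ to be the locus of curves of genus at most one.
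\end{remark}

\appendix
\section{An estimate for the Bryan--Leung series}

We keep the series $A$, $G$ and $P$ of \S 3. The following statement says that for a typical curve through $g$ general points, the multiplicity $k_g$ is at least of order $\sqrt d$.

\begin{lemma} \label{SeriesLemma}
There is an absolute constant $C_1$ such that for $2 \le g \le d^{1/4}$,
\[ [q^d]\,A^{g-1}GP \ \le \ C_1\cdot d^{-1/2}\cdot[q^d]\,A^gP. \]
\end{lemma}

\begin{proof}
We may assume that $d$ is large. Denote by $p_n$, $u_n$, $v_n$ and $a_n$ the coefficients of $q^n$ in $P$, $AP$, $GP$ and $A^{g-1}$ respectively. The sequence $p_n$ is increasing, and by the classical Hardy--Ramanujan asymptotics
\[ p_n \ \sim \ \textnormal{const}\cdot n^{-27/4}\,e^{4\pi\sqrt n}. \]
In particular $p_{n-k}/p_n$ is bounded below by a positive constant for $k \le \sqrt n$. Since $k\sigma(k) \ge k^2$, it follows that
\[ u_n \ \ge \sum_{1 \le k\le\sqrt n}k^2\,p_{n-k} \ \ge \ \textnormal{const}\cdot n^{3/2}\,p_n. \]
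On the other hand $q\,P'(q) = 24\,GP$, and so $v_n = n\,p_n/24$. Thus $v_n \le C_2\, n^{-1/2}\,u_n$ for all $n \ge 1$ and some absolute constant $C_2$.

Now split the sum $[q^d]\,A^{g-1}GP = \sum_n a_{d-n}v_n$ at $n = d/4$. By what we have just seen,
\[ \sum_{n \ge d/4}a_{d-n}\,v_n \ \le \ 2C_2\cdot d^{-1/2}\cdot[q^d]\,A^gP. \]
For the remaining terms, note that $k\sigma(k) \le k^3$, and hence $a_m \le d^{4g}$ when $m \le d$. As $g \le d^{1/4}$, we get
\[ \sum_{n < d/4}a_{d-n}\,v_n \ \le \ d^{4g+2}\cdot p_{\lfloor d/4\rfloor} \ = \ e^{(2\pi+o(1))\sqrt d}. \]
But $[q^d]\,A^gP \ge p_{d-g} = e^{(4\pi+o(1))\sqrt d}$, so these terms are negligible.
\end{proof}

\begin{thebibliography}{99}
\setlength{\parskip}{3pt}

\bibitem{BLC} Andrea Bruno and Margherita Lelli-Chiesa, Irreducibility of Severi varieties on K3 surfaces, \texttt{arXiv:2112.09398}.

\bibitem{BL} Jim Bryan and Naichung Conan Leung, The enumerative geometry of K3 surfaces and modular forms, \textit{J. Amer. Math. Soc.} \textbf{13} (2000), 371--410.

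\bibitem{CGY} Nathan Chen, Fran\c{c}ois Greer and Ruijie Yang, Nodal elliptic curves on K3 surfaces, \texttt{arXiv:2001.05104}.

\bibitem{Chen1} Xi Chen, A simple proof that rational curves on K3 are nodal, \textit{Math. Ann.} \textbf{324} (2002), 71--104.

\bibitem{Chen2} Xi Chen, Nodal curves on K3 surfaces, \textit{New York J. Math.} \textbf{25} (2019), 168--173.

\bibitem{Demailly} Jean-Pierre Demailly, Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials, in \textit{Algebraic Geometry, Santa Cruz 1995}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, 1997, 285--360.

\bibitem{Dimca} Alexandru Dimca, \textit{Sheaves in Topology}, Springer, 2004.

\bibitem{EL} Lawrence Ein and Robert Lazarsfeld, The Konno invariant of some algebraic varieties, \texttt{arXiv:1808.04331}.

\bibitem{PAG} Robert Lazarsfeld, \textit{Positivity in Algebraic Geometry I}, Springer, 2004.

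\bibitem{Lin} Hsueh-Yung Lin, Singularities of elliptic curves in K3 surfaces and the Beauville--Voisin zero-cycle, \texttt{arXiv:1407.5700}.

\bibitem{MPT} Davesh Maulik, Rahul Pandharipande and Richard Thomas, Curves on K3 surfaces and modular forms, \textit{J. Topol.} \textbf{3} (2010), 937--996.

\bibitem{Xiao} Gang Xiao, Fibered algebraic surfaces with low slope, \textit{Math. Ann.} \textbf{276} (1987), 449--466.

\end{thebibliography}
\end{document}
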